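\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}{Example}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\0{{\mathcal O}}
\def\T{{\mathcal T}}
\def\PP{{\mathcal P}}
\def\mm{{\mathfrak m}}
\def\bb{{\mathfrak b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{When is the Hilbert scheme the only\\ Poisson resolution?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth Poisson surfaces $S$ for which $S^{[n]}\to S^{(n)}$ is the only Poisson resolution of the symmetric product. For $n\geq 3$, they are those for which no point is singular on every anticanonical divisor. For $n=2$, nodes and ordinary cusps are allowed as well. In every other case there are infinitely many projective Poisson resolutions. The same criterion decides whether all Poisson resolutions of $W\times S^{(n)}$ are crepant, where $W$ has a symplectic resolution. This answers a question of B.~Fu.
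\end{abstract}

\section{Definitions and introduction}

The ground field is $\cit$. Varieties are irreducible and separated, and surfaces are quasi-projective. A {\em resolution} is a proper birational morphism from a smooth variety which is an isomorphism over the smooth locus (see Remark \ref{weak} for the other convention). Two resolutions are {\em isomorphic} if they are isomorphic over the base. Following B.~Fu (\cite{Fu}), we call a resolution $Z\to Y$ {\em Poisson} if all Poisson structures of $Y$ lift to $Z$.

Let $S$ be a smooth {\em Poisson surface}, i.e.\ $H^0(S,\omega_S^{-1})\neq 0$. A section $\sigma$ of $\omega_S^{-1}$ gives a Poisson structure $\sigma^{(n)}$ on the symmetric product $S^{(n)}$. F.~Bottacin (\cite{Bo}) showed that it lifts to a Poisson structure $\sigma^{[n]}$ on the Hilbert scheme $S^{[n]}$. Fu proved that $S^{[n]}\to S^{(n)}$ is a Poisson resolution, and that it is the only projective one when $|-K_S|$ has no base points (Corollary 5.2 and Theorem 5.5 \cite{Fu}). Under that hypothesis $S^{(n)}$ is covered by symplectic open sets, and one can use the uniqueness of projective crepant resolutions due to Fu and Y.~Namikawa (\cite{FN}). Our aim is to replace the hypothesis by a necessary and sufficient one.

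\begin{Def}
Let $n\geq 2$. A smooth Poisson surface $S$ satisfies {\bf condition $(*_n)$} if for every $p\in S$ there is a divisor $D\in|-K_S|$ such that

(i) $p\notin D$, or $D$ is smooth at $p$; or

(ii) $n=2$, and $D$ has a node $(xy=0)$ or an ordinary cusp $(y^2=x^3)$ at $p$.

A point for which there is no such $D$ is called {\bf bad}.
\end{Def}

Our main result (Theorem \ref{main}) is the following alternative. {\em If $(*_n)$ holds, then $S^{[n]}$ is the only Poisson resolution of $S^{(n)}$. If it fails, then $S^{(n)}$ has infinitely many projective Poisson resolutions which are neither crepant nor semismall.} In particular one smooth anticanonical curve is enough for uniqueness, even if it does not move.

Fu also expected all Poisson resolutions of $W\times S^{(n)}$ to be crepant when $W$ has a symplectic resolution, and asked about the semismallness of Poisson resolutions (Sections 5 and 1 of \cite{Fu}). Both properties fail in general. The first holds exactly under $(*_n)$ (Theorem \ref{symp}).

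We use ideas from several earlier papers. The criterion for lifting a Poisson structure to a blowup is due to A.~Polishchuk (\cite{Po}), and it was extended to weighted blowups in \cite{LMPZ}. Z.~Ran (\cite{Ra}) studied Poisson blowups of $S^{[n]}$ along the incidence strata of a smooth anticanonical curve; these modify the smooth locus of $S^{(n)}$. M.~Matviichuk, B.~Pym and T.~Schedler (\cite{MPS}) described $\sigma^{[n]}$ locally by means of Hilbert--Burch matrices. They found that it is quadratic at the powers of the maximal ideal of a node, and our construction for $n\geq3$ starts from this phenomenon.

The paper is organized as follows:

$\bullet$ Section 2 collects what we need on divisors and blowups;

$\bullet$ Section 3 shows that any resolution of $S^{(n)}$ other than $S^{[n]}$ contains the exceptional divisor of an ordinary blowup of $S^{[n]}$;

$\bullet$ Section 4 shows that under $(*_n)$ some Poisson structure has a pole along any such divisor;

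$\bullet$ Section 5 constructs new Poisson resolutions when $(*_n)$ fails, and proves the main theorem;

$\bullet$ Section 6 treats $W\times S^{(n)}$ and symmetric products of normal surfaces.

\section{Blowups}

Let $X$ be a normal variety with $K_X$ Cartier. A {\em divisor over} $X$ is a prime divisor $F$ on a normal variety mapping birationally to $X$. We identify it with its valuation $\ord_F$ and write $\0_F$ for the valuation ring. The {\em center} of $F$ is the closure of its image in $X$. Its {\em log discrepancy} is $A_X(F)=1+\ord_F\eta$, where $\eta$ generates $\omega_X$ at the generic point of the center.

Suppose for the rest of this section that $X$ is smooth. A subvariety $C\subsetneq X$ defines the valuation $\ord_C$, which corresponds to the exceptional divisor of the blowup of $C$ at its generic point. We use two standard facts.

\medskip
(D1) $A_X(F)$ is at least the codimension of the center of $F$, with equality if $\ord_F=\ord_C$. In particular $A_X(F)=1$ if and only if $F$ is a divisor on $X$.

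(D2) Let $\eta$ be a rational top form with $\dv(\eta)=-N$, where $N$ is reduced with simple normal crossings. If $\ord_F\eta<0$, then the center of $F$ is a component of the intersection of those components of $N$ which contain it.

\medskip
Both hold because $dz_1\wedge\dots\wedge dz_d/(z_1\cdots z_c)$ has at most a simple pole along $F$, where the center is given by $z_1=\dots=z_c=0$ in coordinates at its general point.

We write $\{\, ,\}$ for the bracket of a bivector $\theta$, and call the vector fields $\{g,\cdot\}$ Hamiltonian. We say that $\theta$ is {\em regular along} $F$ if it has no pole there, i.e.\ if $\{\0_F,\0_F\}\subset\0_F$. The next two lemmas are variants of the results in \S 8 of \cite{Po}.

\begin{Lem}\label{necessary}
Let $\theta$ be a bivector on $X$ which is regular along a divisor $F$ whose center $C$ has codimension at least $2$.

(i). The local Hamiltonian fields of $\theta$ are tangent to $C$.

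(ii). If $\ord_F=\ord_C$ and $g_1,g_2,g_3$ have order $1$ along $C$, then
$$\ord_C\big(g_1\{g_2,g_3\}+g_2\{g_3,g_1\}+g_3\{g_1,g_2\}\big)\geq 3.$$
\end{Lem}
\begin{proof}
Let $\xi=\{g,\cdot\}$ with $g\in\0_{X,C}$. It preserves both $\0_{X,C}$ and $\0_F$. Write a local generator of $\omega_X$ as $\eta=z^a\eta'$, where $z$ is a uniformizer of $\0_F$ and $\ord_F\eta'=0$. By (D1), $a>0$. Now
$$a\,\xi(z)/z=L_\xi\eta/\eta-L_\xi\eta'/\eta'\in\0_F .$$
So $\xi$ preserves $z\0_F$, hence also $z\0_F\cap\0_{X,C}$, which is the ideal of $C$. This gives (i). The expression in (ii) equals $g_3^3\{g_1/g_3,g_2/g_3\}$.
\end{proof}

Fix a set $\PP$ of vector fields and bivectors on $X$. A smooth closed subvariety $B$ (possibly disconnected) with ideal $I$ is called {\em admissible} if
$$u(I)\subset I,\qquad \{I,\0_X\}\subset I,\qquad \{I,I\}\subset I^2$$
for all vector fields $u$ and all bivectors in $\PP$. Since $\0_X/I$ and $\0_X/I^2$ have no embedded points, it is enough to check this, in analytic coordinates, on a dense subset of $B$. By the Leibniz rule, it amounts to the inequalities
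\begin{equation}\label{val}
v(ug)\geq v(g),\qquad v(\{g,h\})\geq v(g)+v(h)
\end{equation}
for all rational functions $g,h$, where $v$ is the order along any component of $B$. (Valuations of this kind are studied in \cite{HTWZ}.)

\begin{Lem}\label{tower}
(i). If $B$ is admissible, then $\PP$ lifts to the blowup of $B$, and the exceptional divisor is admissible.

(ii). If an admissible subvariety $A$ meets an admissible divisor $F$ transversally, then $A\cap F$ is admissible.

(iii). Suppose that an admissible divisor $F$ contains a non-empty admissible $R$ of codimension at least $2$ in $X$. Then $\PP$ lifts to an infinite tower of blowups whose centers are smooth, have codimension at least $2$ and lie over $F$.
\end{Lem}
\begin{proof}
Claim (i) follows from (\ref{val}). Claim (ii) follows from $\{I_A,I_F\}\subset I_A\cap I_F=I_AI_F$. For (iii), blow up $R$. The strict transform of $F$ and the new exceptional divisor are admissible, and they meet transversally in a non-empty set. By (ii) we may repeat the construction with this intersection in place of $R$.
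\end{proof}

\section{Symmetric products}

Let $S$ be a smooth surface and $n\geq 2$. The variety $S^{(n)}$ is $\qit$-factorial, its canonical class is Cartier, and its singular locus is the image of the diagonals of $S^n$. The resolution $S^{[n]}\to S^{(n)}$ is projective, crepant and semismall. Its exceptional locus $E$ is an irreducible divisor, and $-E$ is relatively ample (Lemma 2.1 \cite{FN}).

For a polyvector field $r$ on $S$, let $r_i$ be its copy on the $i$th factor of $S^n$, and put $r^{(n)}=\sum_i r_i$. For a vector field $u$, the field $u^{(n)}$ lifts to a vector field $u^{[n]}$ on $S^{[n]}$ by functoriality.

\begin{Lem}\label{fields}
The algebra of polyvector fields on the smooth locus of $S^{(n)}$ is generated by the $r^{(n)}$, where $r$ is a function, a vector field or a bivector on $S$.
\end{Lem}
\begin{proof}
The diagonals have codimension $2$. So by the K\"unneth formula, this algebra is the invariant part of the $n$th graded tensor power of $H^0(S,\wedge^\bullet\T_S)$. It is spanned by the sums $\sum r^1_{i_1}\wedge\dots\wedge r^m_{i_m}$ over pairwise distinct indices. Such a sum differs from $(r^1)^{(n)}\wedge\dots\wedge (r^m)^{(n)}$ by sums of the same kind with fewer factors, and we conclude by induction on $m$.
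\end{proof}

Now let $S_1,\dots,S_k$ be smooth surfaces and $n_j\geq 2$. Set
$$Y=\prod_j S_j^{(n_j)},\qquad X=\prod_j S_j^{[n_j]},$$
and let $E_1,\dots,E_k$ be the exceptional divisors of $X\to Y$. By crepancy, $A_Y=A_X\geq1$. Hence for any resolution $\pi:Z\to Y$ we can write
$$K_Z=\pi^*K_Y+\sum_i a_iF_i,\qquad a_i=A_X(F_i)-1>0 .$$
Put $Z^0=Z\setminus\bigcup_i F_i$. When $Z$ is projective and crepant, the next lemma is contained in Theorem 2.2 \cite{FN}.

\begin{Lem}\label{open}
The birational map $Z^0\dashrightarrow X$ is an open immersion.
\end{Lem}
\begin{proof}
Since $Z$ is separated, it suffices to prove this near each $z\in Z^0$. We replace $Y$ by an affine neighborhood of $\pi(z)$. For $J\subset\{1,\dots,k\}$, let $\pi_J:X_J\to Y$ be the partial resolution in which only the factors indexed by $J$ are resolved.

Take for $J$ the set of those $j$ for which $E_j$ is a divisor on $Z$ passing through $z$. Choose an affine neighborhood $U\subset Z^0$ of $z$ on which no other $E_j$ appears. By (D1), every prime divisor of $U$ is a divisor on $X$, hence on $X_J$. Let $H$ be the sum of the finitely many prime divisors of $X_J$ which are not divisors on $U$. By normality $\0(X_J\setminus H)=\0(U)$. This gives a birational morphism $g:X_J\setminus H\to U$ which contracts no divisor.

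We claim that $g$ is proper. No component of $H$ is exceptional over $Y$, and $Y$ is $\qit$-factorial, so
$$H=\pi_J^*\pi_{J*}H-\sum_{j\in J}m_jE_j,\qquad m_j\geq 0 .$$
Let $J'=\{j \mid m_j>0\}$. Then $H$ is the pull-back of an effective ample $\qit$-Cartier divisor $H'$ on $X_{J'}$. Thus $X_J\setminus H$ is proper over the affine variety $X_{J'}\setminus H'$. This morphism factors through $g$, which proves the claim.

The exceptional locus of a proper birational morphism onto a smooth variety has pure codimension one (1.40 \cite{De}). So $g$ is an isomorphism. Hence $U$ is an open subset of the smooth locus of $X_J$, over which $X\to X_J$ is an isomorphism.
\end{proof}

\begin{Prop}\label{appears}
Suppose that $Z$ is not isomorphic to $X$. Then there are an index $i$ and a subvariety $C\subset\bigcup_jE_j$, of codimension at least $2$ in $X$, such that $\ord_{F_i}=\ord_C$.
\end{Prop}
\begin{proof}
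Regard $Z^0$ as an open subset of both $Z$ and $X$. If $Z^0=X$, then $Z^0$ is proper over $Y$, so $Z=X$. Thus $X\setminus Z^0$ is not empty. Let $C$ be a component of it of the smallest codimension $c$, and let $G$ be the divisor given by $\ord_C$. Note that $C\subset\bigcup E_j$, because $Z^0$ contains the smooth locus of $Y$.

The center of a divisor on $X$ meets $Z^0$ if and only if its center on $Z$ does. So the center of $G$ on $Z$ lies in some $F_i$, and the center of this $F_i$ on $X$ lies in $X\setminus Z^0$. The latter gives $a_i\geq c-1$ by (D1). Therefore
$$c=A_X(G)=A_Z(G)+\ord_G\Big(\sum_l a_lF_l\Big)\geq A_Z(G)+a_i\geq A_Z(G)+c-1 .$$
Hence $A_Z(G)=1$ and $c=a_i+1\geq 2$. By (D1), $G$ is a divisor on $Z$, so $G=F_i$.
\end{proof}

\section{Anticanonical curves}

\begin{Prop}\label{smooth}
Let $\sigma\neq 0$ be a Poisson structure on a smooth surface $S$ such that $D=\dv(\sigma)$ is smooth or empty. Let $F$ be a divisor over $S^{(n)}$ with center in the singular locus. If $\sigma^{(n)}$ is regular along $F$, then $F=E$.
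\end{Prop}
\begin{proof}
Let $q:S^n\to S^{(n)}$ be the quotient map. Choose a divisor $F'$ over $S^n$ lying above $F$, with ramification index $e$. For every rational top form $\eta$ on $S^{(n)}$,
\begin{equation}\label{ram}
1+\ord_{F'}q^*\eta=e\,(1+\ord_F\eta).
\end{equation}
We may assume that the center $\Gamma\subset S^n$ of $F'$ is fixed pointwise by the transposition $(12)$. Let $D_i$ be the pull-back of $D$ from the $i$th factor. Put $J=\{i\mid\Gamma\subset D_i\}$ and $D_J=\bigcap_{i\in J}D_i$.

Let $\omega$ be the rational $2$-form inverse to $\sigma^{(n)}$, and let $\Omega=\omega^n$. Then $\dv(q^*\Omega)=-\sum D_i$, and $\sum D_i$ has simple normal crossings. No component of $D_J$ lies in a diagonal, so (D2) and (\ref{ram}) give $\ord_F\Omega\geq0$. On the other hand $\Omega^{-1}$ is a constant multiple of $(\sigma^{(n)})^n$, which is regular along $F$. Hence $\ord_F\Omega=0$. Thus $\sigma^{(n)}$ is non-degenerate at the generic point of $F$, and $\omega$ is regular along $F$.

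If $J=\emptyset$, then $\Omega$ generates the canonical sheaf at the generic point of $q(\Gamma)$. So $F$ has log discrepancy $1$, and $F=E$ by (D1). We now assume $J\neq\emptyset$ and derive a contradiction.

The residue of $\sigma^{-1}$ is a nowhere vanishing $1$-form $\rho$ on $D$. For $i\in J$, let $\rho_i$ be its pull-back to $D_J$ from the $i$th factor, and let $m_i=\ord_{F'}D_i>0$. Locally $\sigma^{-1}=(dy/y)\wedge\alpha$, where $y$ is an equation of $D$ and $\alpha$ is regular. So $q^*\omega$ has at most a logarithmic pole along $F'$, and its residue is the pull-back of $\sum_{i\in J}m_i\rho_i$. Since $q^*\omega$ is regular along $F'$ and $F'$ dominates $\Gamma$, we obtain
\begin{equation}\label{res}
\sum_{i\in J}m_i\rho_i\big|_\Gamma=0 .
\end{equation}

Let $\widehat\Gamma$ be the union of the translates of $\Gamma$ under the symmetric group. Choose $c\in\Gamma$ which is a smooth point of $\widehat\Gamma$ and lies on no $D_i$ with $i\notin J$. Let $\xi\in T_cD_J$ be the vector with $\rho_i(\xi)=1$ for $i\in J$, whose components indexed by $i\notin J$ are zero. It is fixed by the stabilizer of $c$. By (\ref{res}), it does not lie in $T_c\Gamma=T_c\widehat\Gamma$.

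On an invariant affine neighborhood of $c$, choose a function $h_0$ which vanishes on $\widehat\Gamma$, satisfies $dh_0(\xi)\neq 0$, and vanishes to order two at the other points of the orbit of $c$. The sum $h$ of the translates of $h_0$ is invariant, vanishes on $\Gamma$, and satisfies $dh(\xi)\neq0$. In particular $\sum D_i+\dv(h)$ has simple normal crossings near $c$.

Now $h$ descends to $S^{(n)}$, and $\ord_F(\Omega/h)\leq-1$. By (\ref{ram}) and (D2), $\Gamma=D_J\cap\{h=0\}$ near $c$. Hence $T_cD_J=T_c\Gamma\oplus\cit\xi$, and $(12)$ acts trivially on this space. This is impossible, since $T_cD_J$ contains non-zero vectors tangent to the first factor.
\end{proof}

For singular curves we need the brackets on $S^{[2]}$. Let $x,y$ be local parameters at $p\in S$, and write $\sigma=f\,\partial_x\wedge\partial_y$. Denote the coordinates of two points by $(a\pm s,\,b\pm ts)$, and put $\delta=s^2$. Then $a,b,\delta,t$ are coordinates on $S^{[2]}$ centered at the ideal $(y,x^2)$. In them, $E=\{\delta=0\}$, and the fiber $\ell\simeq\pit^1$ over $2p$ is $\{a=b=\delta=0\}$. Define functions $P,Q$ of $a,b,\delta,t$ by
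$$f(a+s,\,b+ts)=P+sQ .$$
With $w=ts$, we have $\{a,b\}=\{s,w\}=P/2$, $\{a,w\}=\{s,b\}=sQ/2$ and $\{a,s\}=\{b,w\}=0$. It follows that $\sigma^{[2]}$ is given by
\begin{equation}\label{br}
\begin{aligned}
\{a,b\}&=P/2, & \{\delta,t\}&=P, & \{a,\delta\}&=0,\\
\{a,t\}&=Q/2, & \{b,t\}&=tQ/2, & \{\delta,b\}&=\delta Q .
\end{aligned}
\end{equation}

\begin{Prop}\label{rigid}
Suppose that $S$ satisfies $(*_n)$. Let $C\subset E$ be a subvariety such that all the $\sigma^{[n]}$ are regular along $\ord_C$. Then $C=E$.
\end{Prop}
\begin{proof}
Assume that $C\neq E$, and take a cycle in the image of $C$. Suppose first that at each point $p$ of its support, the sections of $\omega_S^{-1}$ vanishing to order at least two form a proper subspace. Choose $\sigma$ outside these finitely many subspaces. Then Proposition \ref{smooth}, applied to $S\setminus Sing(\dv\sigma)$, gives a contradiction.

In the remaining case $n=2$, the cycle is $2p$, and some $\sigma=f\,\partial_x\wedge\partial_y$ has a node or an ordinary cusp at $p$. By Proposition \ref{smooth}, the image of $C$ consists of cycles $2p'$ with $p'\in Sing(\dv\sigma)$. As $p$ is isolated in this set, $C\subset\ell$. So either $C=\ell$ or, after a linear change of $x,y$, $C$ is the origin of our chart.

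Write $f=f_2+f_3+\cdots$ with $f_i$ homogeneous of degree $i$. Taylor's formula gives
$$P\equiv f_2(1,t)\,\delta \pmod{I_\ell^2},\qquad Q\in I_\ell .$$
Apply Lemma \ref{necessary} (ii) to $a,b,\delta$. By (\ref{br}) we get $\ord_C\big(\delta(P-2aQ)\big)\geq3$, so $\ord_CP\geq 2$. If $C=\ell$, this forces $f_2=0$, which is false.

So $C$ is the origin. The same lemma for $a,t,b$ gives $\ord_C\big((b-at)Q-tP\big)\geq3$, so $\ord_CQ\geq2$. The linear part of $Q$ is
$$(\partial_xf_2)(a,b)+f_3(1,0)\,\delta .$$
Hence $f_2$ is a multiple of $y^2$ and $x^3$ does not occur in $f$. Then $f$ defines neither a node nor an ordinary cusp, a contradiction.
\end{proof}

\section{Hilbert schemes}

In this section admissibility refers to the set $\PP$ of all $u^{[n]}$ and $\sigma^{[n]}$, where $u\in H^0(S,\T_S)$ and $\sigma\in H^0(S,\omega_S^{-1})$.

Fix $p\in S$, with maximal ideal $\mm$. For $j\geq1$, let $B_j\subset S^{[n]}$ be the closed set of ideals $I$ whose stalk $I_p$ needs at least $j+1$ generators. We recall the Hilbert--Burch theorem (see \S 8 of \cite{Ha}). If $I\in B_j\setminus B_{j+1}$, then $I_p$ has a minimal resolution $0\to\0^j\to\0^{j+1}\to I_p\to0$. The maximal minors of its matrix generate $I_p$, and any deformation of the matrix gives a flat deformation of $I$ near $p$. In particular $I_p\subset\mm^j$, so $B_j\neq\emptyset$ if and only if $n\geq d_j:=j(j+1)/2$.

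Parts (i) and (ii) below are essentially known (compare \cite{BCJ}). For a node, the vanishing used in (iii) follows from Theorem 1.2 \cite{MPS}.

\begin{Lem}\label{det}
(i). Near $I\in B_j\setminus B_{j+1}$ there is a submersion $\mu$ from $S^{[n]}$ to the space of $(j+1)\times j$ matrices such that $B_i=\{\mathrm{rk}\,\mu\leq j-i\}$. In particular $B_j\setminus B_{j+1}$ is smooth.

(ii). The ideals with $I_p=\mm^j$ are dense in $B_j\setminus B_{j+1}$.

(iii). Suppose that all vector fields on $S$ vanish at $p$, and that all Poisson structures vanish there to order at least two. Then $B_j\setminus B_{j+1}$ is admissible in $S^{[n]}\setminus B_{j+1}$.
\end{Lem}
\begin{proof}
By flatness, the minimal resolution of $I_p$ extends to a resolution of the universal ideal near $(p,I)\in S\times S^{[n]}$. Let $M$ be its matrix and set $\mu(I')=M(p,I')$. Then $I'_p$ needs exactly $j+1-\mathrm{rk}\,\mu(I')$ generators.

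For a constant matrix $N$, the matrix $M(\cdot,I)+\epsilon N$ with $\epsilon^2=0$ defines a tangent vector $\tau$ at $I$, the deformation being trivial away from $p$. The restriction of $M$ to $\tau$ presents the same deformed ideal and lifts the same resolution. So the two matrices differ by left and right multiplication by matrices congruent to the identity modulo $\epsilon$. Since $M(p,I)=0$, they have the same value at $p$. Thus $d\mu(\tau)=N$, which proves (i).

For (ii), let $L$ be a Hilbert--Burch matrix of $\mm^j$ with linear entries, and consider the family $M(\cdot,I)+\lambda L$. For small $\lambda\neq 0$, the maximal minors of its linear part span all forms of degree $j$. So the corresponding ideal has stalk $\mm^j$ at $p$.

For (iii), the local flows of the vector fields fix $p$, hence preserve $B_j$. By (ii), we need only check the conditions on $\sigma^{[n]}$ near an ideal with $I_p=\mm^j$. There $S^{[n]}$ is analytically the Poisson product $S^{[d_j]}\times S^{[n-d_j]}$, and $B_j=\{\mm^j\}\times S^{[n-d_j]}$. So it suffices to show that $\sigma^{[d_j]}$ vanishes to order at least two at $\mm^j$.

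Identify $(S,p)$ with $(\cit^2,0)$, and let $\phi_\lambda$ be the homothety of ratio $\lambda$. The tangent space $Hom(\mm^j,\0/\mm^j)$ equals its subspace $Hom_\cit(\mm^j/\mm^{j+1},\mm^{j-1}/\mm^j)$, since both have dimension $j(j+1)$. So $\phi_\lambda$ acts on it by $\lambda$. Linearizing the action, we find coordinates $z$ centered at $\mm^j$ in which $\phi_\lambda(z)=\lambda z$. If $\theta_{\alpha\beta}(z)$ are the coefficients of $\sigma^{[d_j]}$, then those of $(\phi_\lambda^*\sigma)^{[d_j]}$ are $\lambda^{-2}\theta_{\alpha\beta}(\lambda z)$. By hypothesis,
$$\phi_\lambda^*\sigma=\lambda^{-2}f(\lambda x,\lambda y)\,\partial_x\wedge\partial_y$$
has a limit as $\lambda\to0$. Hence $\lambda^{-2}\theta_{\alpha\beta}(\lambda z)$ has a limit for every $z$ in the dense set of reduced subschemes. So $\theta_{\alpha\beta}$ has no constant or linear term.
\end{proof}

\begin{Prop}\label{many}
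Suppose that $(*_n)$ fails. Then $\PP$ lifts to an infinite tower of blowups $\cdots\to Z_2\to Z_1\to S^{[n]}$ with smooth centers of codimension at least $2$. All the centers lie over a closed subset of $Sing(S^{(n)})$ which has codimension at least $3$ in $S^{(n)}$.
\end{Prop}
\begin{proof}
We will find an admissible $B\subset E$ whose image in $S^{(n)}$ has codimension at least $3$. Let $F$ be the exceptional divisor of its blowup. We will also find a non-empty admissible $R$ of positive codimension in $F$. Lemma \ref{tower} then gives the tower.

Let $\bb\neq0$ be the base ideal of $|-K_S|$. At a bad point we have $\bb\subset\mm^2$. Every vector field $u$ on $S$ preserves $\bb$, since $L_u$ acts on $H^0(S,\omega_S^{-1})$.

\medskip
{\em Case 1: at every bad point, some vector field is non-zero.} At a bad point, choose analytic coordinates in which this field is $\partial_x$. Since $\bb$ is stable under $\partial_x$, we have $\bb=(y^m)$ with $m\geq2$. So there is an irreducible closed curve $T$ along which all anticanonical divisors are non-reduced. Every point of $T$ is bad. The local description then shows that $T$ is smooth and that all vector fields are tangent to it.

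Let $A=T^{[n]}\subset S^{[n]}$, and let $B\simeq T$ be the small diagonal of $A$. Both are smooth, and the $u^{[n]}$ are tangent to both. Near a reduced subscheme of $T$ we have
$$\sigma^{[n]}=\sum_i y_i^2\,g_i(x_i,y_i)\,\partial_{x_i}\wedge\partial_{y_i},\qquad A=\{y_1=\dots=y_n=0\}.$$
Hence all brackets lie in $I_A^2\subset I_B^2$, and both $A$ and $B$ are admissible. The strict transform of $A$ is smooth, admissible and transversal to $F$. We take for $R$ its intersection with $F$.

\medskip
In the two remaining cases, all vector fields vanish at some bad point $p$.

\medskip
{\em Case 2: $n\geq3$.} Let $j\geq2$ be the largest integer with $d_j\leq n$. Then $B_{j+1}=\emptyset$, so $B=B_j$ is smooth, closed and admissible by Lemma \ref{det}. Its image consists of cycles containing $3p$.

The matrices of rank at most one form a cone over a smooth Segre variety. So by Lemma \ref{det} (i), the strict transform of $B_{j-1}$ is smooth and meets $F$ transversally. It is admissible because its dense subset $B_{j-1}\setminus B_j$ is. We take for $R$ its intersection with $F$.

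\medskip
{\em Case 3: $n=2$.} If $\bb\subset\mm^3$, take $B=\ell$, and let $R$ be the intersection of $F$ with the strict transform of the smooth divisor $E$.

Otherwise, the quadratic parts $f_2$ of the sections of $\omega_S^{-1}$ form a non-zero linear space of squares, since no node occurs at $p$. We may assume that this space is $\cit y^2$. Since no ordinary cusp occurs, the coefficient of $x^3$ vanishes whenever $f_2\neq0$, hence always. So $\bb\subset(y,x^2)^2$. Let $B$ be the origin of the chart of Section 4, and let $R$ be the line $b=\delta=0$ in $F=\pit^3$. This line consists of the directions tangent to $E$ whose image under $E\to S$ lies in the line $y=0$ of $T_pS$.

The local flows of the vector fields preserve $p$, $\bb$ and $E$. So in both situations they preserve $B$ and $R$. The valuations $v=\ord_B$ and $v=\ord_R$ are monomial in $a,b,\delta,t$, so the second inequality of (\ref{val}) need only be checked on these coordinates. By (\ref{br}) it reads
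$$v(P)\geq\max\{v(a)+v(b),\,v(\delta)+v(t)\},\qquad v(Q)\geq\max\{v(a)+v(t),\,v(b)\}.$$
Expanding $f(a+s,b+ts)=P+sQ$ gives the following bounds, which suffice.
$$
\begin{array}{c|c|c|c|c}
 & v & v(a),v(b),v(\delta),v(t) & v(P) & v(Q)\\ \hline
f\in\mm^3 & \ord_B & 1,\ 1,\ 1,\ 0 & \geq2 & \geq1\\
 & \ord_R & 1,\ 1,\ 2,\ 0 & \geq3 & \geq2\\ \hline
f\in(y,x^2)^2 & \ord_B & 1,\ 1,\ 1,\ 1 & \geq2 & \geq2\\
 & \ord_R & 1,\ 2,\ 2,\ 1 & \geq4 & \geq3
\end{array}
$$
Thus $B$ and $R$ are admissible.
\end{proof}

We can now prove the main theorem. We state it for products, so that it contains both Theorem 5.5 and Theorem 5.9 of \cite{Fu}.

\begin{Thm}\label{main}
Let $S_1,\dots,S_k$ be smooth Poisson surfaces, let $n_j\geq2$, and put $Y=\prod_jS_j^{(n_j)}$. The following are equivalent:

(i). each $S_j$ satisfies $(*_{n_j})$;

(ii). every Poisson resolution of $Y$ is isomorphic to $\prod_jS_j^{[n_j]}$;

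(iii). every projective Poisson resolution of $Y$ is crepant;

(iv). every projective Poisson resolution of $Y$ is semismall;

(v). $Y$ has finitely many projective Poisson resolutions up to isomorphism.
\end{Thm}
\begin{proof}
Assume (i), and let $Z$ be a Poisson resolution not isomorphic to $X=\prod S_j^{[n_j]}$. By Proposition \ref{appears}, there is a subvariety $C$ of some $E_j$, of codimension at least $2$ in $X$, such that all Poisson structures of $Y$ are regular along $\ord_C$. Write $S=S_j$ and $n=n_j$, and let $C'\subset E\subset S^{[n]}$ be the closure of the projection of $C$.

Each $\sigma^{(n)}$, extended by zero on the other factors, is a Poisson structure on $Y$. The restriction of $\ord_C$ to the function field of $S^{[n]}$ is $\ord_{C'}$, because pulling back by a projection preserves the multiplicity of a function at a point. Hence all $\sigma^{[n]}$ are regular along $\ord_{C'}$, and $C'=E$ by Proposition \ref{rigid}.

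By Lemma \ref{necessary} (i), the Hamiltonian fields of $\sigma^{[n]}$ are tangent to $C$, and therefore to $E$. But for $\sigma\neq0$, the bivector $\sigma^{[n]}$ is non-degenerate on $(S\setminus\dv\sigma)^{[n]}$ by crepancy, and this open set meets $E$. This contradiction proves (ii).

Clearly (ii) implies (iii), (iv) and (v). Finally suppose that (i) fails, say for $j=1$, and let $Z_m$ be the tower of Proposition \ref{many}. By Lemma \ref{fields} and the K\"unneth formula, every polyvector field on the smooth locus of $Y$ extends to
$$Z_m\times\prod_{j>1}S_j^{[n_j]},\qquad m\geq1 .$$
So these are projective Poisson resolutions of $Y$. They are not crepant, and they have different numbers of exceptional divisors. Each contracts a divisor onto a subvariety of codimension $c\geq3$, with fibers of dimension at least $c-1>c/2$, so none is semismall.
\end{proof}

\begin{Cor}\label{single}
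Let $\sigma\neq0$ be a Poisson structure on a smooth surface $S$, and let $D=\dv(\sigma)$. Suppose that $D$ is smooth or empty, or that $n=2$ and the singularities of $D$ are nodes and ordinary cusps. Then $S^{[n]}$ is the only resolution of $S^{(n)}$ to which $\sigma^{(n)}$ lifts. In all other cases with $n\geq 2$, there are infinitely many.
\end{Cor}
\begin{proof}
Repeat the proofs of Propositions \ref{rigid} and \ref{many} and of Theorem \ref{main}, with $H^0(S,\omega_S^{-1})$ replaced by $\cit\sigma$ and $H^0(S,\T_S)$ replaced by $0$.
\end{proof}

\begin{Rque}\label{weak}
If resolutions are allowed to modify the smooth locus, then for $n\geq2$ uniqueness holds exactly when $Bs|-K_S|=\emptyset$. Indeed, without base points some $\sigma^{[n]}$ is non-degenerate at any given point of $S^{[n]}$. So a Poisson resolution is crepant by Lemma \ref{necessary} (i), and Lemma \ref{open}, whose proof does not use our convention, applies.

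If all vector fields vanish at a base point $p$, then the Hilbert scheme of the blowup of $S$ at $p$ is a second Poisson resolution, by Lemma \ref{fields} and Corollary 2.2 \cite{Fu}. If there are base points but none of this kind, the argument of Case 1 gives a smooth curve $T\subset Bs|-K_S|$ to which all vector fields are tangent. Then $T^{[n]}$ is admissible, as one sees at its reduced subschemes, and we can blow it up.
\end{Rque}

\begin{Exam}
The following surfaces have base points but satisfy $(*_n)$ for all $n$: Del Pezzo surfaces of degree one; the Hirzebruch surfaces ${\mathbb F}_e$ with $e\geq3$, whose base scheme is the reduced negative section; and blowups of $\pit^2$ at ten or more distinct points of a smooth cubic. So all their symmetric products have a unique Poisson resolution.
\end{Exam}

\begin{Exam}\label{cubic}
Blow up $\pit^2$ at ten distinct smooth points of an irreducible nodal or cuspidal cubic. Its strict transform has self-intersection $-1$, so it is the only anticanonical divisor. Thus $S^{(2)}$ has one Poisson resolution, while $S^{(n)}$ has infinitely many for each $n\geq3$.

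Next take a smooth conic and a tangent line. Blow up seven points of the conic and four points of the line, away from the point of contact. By B\'ezout's theorem there is again only one anticanonical divisor, and it has a tacnode. Now $S^{(2)}$ also has infinitely many Poisson resolutions.
\end{Exam}

\section{Symplectic varieties and normal surfaces}

\begin{Thm}\label{symp}
Let $Y$ be as in Theorem \ref{main}, and let $W$ be a symplectic variety with a symplectic resolution $\widetilde W\to W$. Then all Poisson resolutions of $W\times Y$ are crepant if and only if each $S_j$ satisfies $(*_{n_j})$.
\end{Thm}
\begin{proof}
Differential forms on the smooth locus of a variety with canonical singularities extend to any resolution (Theorem 1.4 \cite{GKKP}). Using the symplectic form, as in the proof of Theorem 4.1 \cite{Fu}, we deduce that all polyvector fields on $W_{reg}$ extend to $\widetilde W$. If some $(*_{n_j})$ fails, let $Z\to Y$ be one of the resolutions constructed in the proof of Theorem \ref{main}. By the K\"unneth formula $\widetilde W\times Z$ is a Poisson resolution of $W\times Y$, and it is not crepant.

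Conversely, assume all the $(*_{n_j})$. Suppose that a Poisson resolution $Z\to W\times Y$ contains a divisor $F$ of log discrepancy greater than $1$. Its center on the crepant resolution $\widetilde W\times\prod S_j^{[n_j]}$ has codimension at least $2$. Apply Lemma \ref{necessary} (i) to the symplectic structure of $\widetilde W$, extended by zero. It shows that this center dominates $\widetilde W$, so $F$ dominates $W$.

For general $w\in W$, the fiber $Z_w$ is a resolution of $Y$. A Poisson structure of $Y$, extended by zero, lifts to $Z$. The functions on $W$ are central for it, so it restricts to $Z_w$. Thus $Z_w\to Y$ is a Poisson resolution. Its relative canonical divisor is the restriction of that of $Z$, so it contains $F\cap Z_w\neq\emptyset$. This contradicts Theorem \ref{main}.
\end{proof}

We end with singular surfaces. Conditions (i) and (ii) below are those which Fu found for the surface itself (Proposition 3.4 \cite{Fu}).

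\begin{Thm}
Let $S$ be a normal Poisson surface and $n\geq2$. Then all Poisson resolutions of $S^{(n)}$ are crepant if and only if: (i) the singularities of $S$ are rational double points; (ii) none of them is a base point of $|-K_S|$; (iii) $S_{reg}$ satisfies $(*_n)$.
\end{Thm}
\begin{proof}
Let $\widetilde S\to S$ be the minimal resolution. The vector fields (\cite{BW}, \S1) and the bivectors (Proposition 3.3 \cite{Fu}) of $S_{reg}$ extend to $\widetilde S$. The normal varieties $S^{(n)}$ and $(S_{reg})^{(n)}$ have the same smooth locus, hence the same Poisson structures. So by Lemma \ref{fields}, every Poisson resolution of $\widetilde S^{(n)}$ is a Poisson resolution of $S^{(n)}$.

Suppose that all Poisson resolutions of $S^{(n)}$ are crepant. Over a cycle made of a singular point and $n-1$ distinct smooth points, $\widetilde S^{[n]}\to S^{(n)}$ is locally the product of $\widetilde S\to S$ with a manifold. This gives (i). Theorem \ref{main} for $\widetilde S$ then gives (iii). Suppose that a singular point is a base point, and let $T$ be an exceptional curve over it. Then $T$ is smooth and lies in $Bs|-K_{\widetilde S}|$. All vector fields are tangent to it, since $T^2<0$. As in Remark \ref{weak}, $T^{[n]}$ is admissible. It lies over a singular point of $S^{(n)}$, so its blowup is a non-crepant Poisson resolution. This proves (ii).

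Conversely, assume (i)--(iii), so that $\widetilde S^{[n]}\to S^{(n)}$ is crepant. Suppose that a Poisson resolution $Z$ contains a divisor $F$ of log discrepancy greater than $1$, with center $C\subset\widetilde S^{[n]}$. Near a point of $C$, write $\widetilde S^{[n]}$ analytically as $\widetilde S^{[m]}\times\widetilde S^{[n-m]}$, where the first factor accounts for the part supported on the exceptional curves. By (ii), some $\sigma$ is non-degenerate along all these curves, and it makes the first factor symplectic. By Lemma \ref{necessary} (i), $C$ is invariant under the Hamiltonian flows of this factor, so $C$ meets $(S_{reg})^{[n]}$. Then the restriction of $Z$ to $(S_{reg})^{(n)}$ is a non-crepant Poisson resolution, which contradicts Theorem \ref{main}.
\end{proof}

\end{document}
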